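\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sfV}{\mathsf V}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\cut}{cut}

\title{Denoising Flows on Networks at a Near-Minimax Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimax risk of denoising a flow on a rooted tree was recently determined by Wang, together with an efficient estimator that attains it. We treat flows on arbitrary directed graphs with unit capacities. These include the flows of a given value on any directed acyclic graph, and the doubly stochastic matrices. Their polytopes are not symmetric and can have exponentially many vertices. For every such network with $m$ arcs, every set of observed arcs and every noise level, we give a polynomial-time estimator whose risk is within a factor $O(\log^2m)$ of the minimax risk. It averages the data along a forest of shortest paths, with arc lengths supplied by a linear program, and projects the result onto the polytope. Up to logarithmic factors, the minimax risk is a localized Gaussian width in which each coordinate of the noise is capped at the capacity. Least squares, which loses only a power of a logarithm on trees, loses a factor of exact order $(m\log m)^{1/3}$ in the worst case.
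\end{abstract}

\section{Introduction}\label{sec:intro}

A flow is a family of nonnegative quantities tied together by conservation laws. \citet{CL} asked how well a flow on a rooted tree can be recovered from Gaussian noise, a problem that contains both isotonic regression and mean estimation over a simplex. \citet{Wang} settled it. On every tree with $n$ vertices the minimax risk has a combinatorial formula, a polynomial-time estimator attains it up to a constant, and least squares misses it by a factor of order at most $(\log n)^{2/5}$.

On a tree, two routes that separate never meet again. A flow is then a mixture of $n$ root paths, and the parameter set is a simplex. Most networks are not like this. Routes merge on road maps, in trajectories through time, and in the call graphs that were among the motivations of Chatterjee and Lafferty. Once routes can merge, the polytope of flows may have exponentially many vertices. The general efficient estimators for convex constraints need either a short list of vertices or a symmetric body, so they do not apply.

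This paper shows that near-minimax estimation is nevertheless possible in polynomial time, with no assumption on the graph. It also shows that the good behavior of least squares on trees does not survive, and it measures the failure exactly.

\subsection{Our Results}\label{sec:results}

Let $G=(\sfV,E)$ be a directed multigraph with $m\ge2$ arcs and no loops or isolated vertices. For $x\in\R^E$, let $\partial x(v)$ be the total of $x$ on the arcs leaving $v$ minus its total on the arcs entering $v$. A \emph{unit network} consists of $G$, integer supplies $b\in\mathbb Z^{\sfV}$, and a set $F\subseteq E$ of \emph{observed} arcs. For a scale $V>0$, its \emph{flow polytope} is
\begin{equation}\label{eq:body}
K:=\bigl\{Vx_F:\ x\in[0,1]^E,\ \partial x=b\bigr\}\subseteq\R^F,
\end{equation}
where $x_F$ is the restriction of $x$ to $F$. We assume that $K$ is nonempty. We observe $Y=\mu+\sigma Z$ with $\mu\in K$ and $Z$ standard Gaussian in $\R^F$. The minimax risk is
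\[
R^*=R^*(K,\sigma):=\inf_{\widehat\mu}\ \sup_{\mu\in K}\ \E_\mu\|\widehat\mu(Y)-\mu\|_2^2 .
\]

Suppose that $G$ is acyclic and $b$ sends one unit from $s$ to $t$. The bound $x\le1$ is then redundant, and $K$ describes all flows of value $V$ from $s$ to $t$. Tree flows are a special case: join $s$ to the root, orient the tree away from the root, and let each tree vertex leak to $t$ through an unobserved arc. Bipartite graphs give the doubly stochastic matrices and, more generally, the matrices with entries in $[0,1]$ and prescribed integer margins. Observations at vertices are covered by splitting each vertex into an arc.

The rate is governed by one functional. For $\mu\in K$ and $g\in\R^F$ put
\[
\omega(\mu,g):=\max_{\theta\in K}\Bigl\{\langle g,\theta-\mu\rangle-\tfrac12\|\theta-\mu\|_2^2\Bigr\},
\]
and define the \emph{capped width}
\begin{equation}\label{eq:width}
W:=\sup\Bigl\{\E\,\omega(\mu,g):\ \mu\in K,\ g\sim N(0,\Sigma),\ \Sigma\preceq\sigma^2I,\ \max_e\Sigma_{ee}\le V^2\Bigr\}.
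\end{equation}
For $V\ge\sigma$ the last constraint is inactive, and $W$ is the localized Gaussian width that controls least squares. For $V<\sigma$ it excludes noise that is larger, on a single arc, than any signal the arc can carry. Theorem~\ref{thm:rate} shows that on every unit network
\[
\frac{c\,W}{\log^{3/2}m}\ \le\ R^*\ \le\ C\,W\log^2m .
\]
Here and below, $c$ and $C$ are positive universal constants that may change from line to line.

Our main result, Theorem~\ref{thm:efficient}, is a randomized polynomial-time estimator with
\[
\sup_{\mu\in K}\E_\mu\|\widehat\mu-\mu\|_2^2\ \le\ C\,R^*\log^2m
\]
on every unit network and for all $V,\sigma>0$. The estimator replaces the observations by block averages and projects them onto $K$. All the work lies in choosing the blocks.

The averaging cannot be omitted. By Theorem~\ref{thm:lse}, plain least squares loses a factor of order $(m\log m)^{1/3}$ on an explicit series-parallel network, and it never loses more. When $V\ge\sigma$ it loses only $O(\log^{3/2}m)$. A bound of this last kind holds for every lattice polytope (Proposition~\ref{prop:lattice}). In particular it covers networks with arbitrary integer capacities and supplies, as long as $\sigma\le1$.

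\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\hline
 & Trees \citep{Wang} & Unit networks\\
\hline
Minimax risk & ancestor profile, up to $O(1)$ & capped width, up to $O(\log^2m)$\\
Loss of a polynomial-time estimator & $O(1)$ & $O(\log^2m)$\\
Worst-case loss of least squares & $\Theta((\log n)^{2/5})$ & $\Theta((m\log m)^{1/3})$\\
\hline
\end{tabular}
\caption{Trees with $n$ vertices and networks with $m$ arcs. Losses are ratios to the minimax risk.}
\label{tab:compare}
\end{table}

Table~\ref{tab:compare} compares these results with those for trees. We do not remove the logarithms, so on trees the theorems of \citet{Wang} remain sharper. We also take $V$ and $\sigma$ as known, and we leave open the case of widely differing capacities, some of which lie below the noise level.

\subsection{Technical Overview}\label{sec:overview}

The first step bounds the capped width by the minimax risk. We approximate a point of $K$ by averages of $1,2,4,\dots$ random vertices and round each average to a net. The rounding errors telescope, and only the error at a single vertex is left. That error is a lattice vector, so its $\ell_1$ norm is small along with its $\ell_2$ norm. Noise with small coordinates barely correlates with it.

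It remains to make the coordinates of the noise small. Averaging over blocks of $r\approx\sigma^2/V^2$ arcs does this, but it distorts flows that enter or leave a block midway. We need one system of blocks along which every feasible flow is nearly constant. The obstruction is a \emph{detour}: two paths with the same ends that differ on many observed arcs. Linear programming duality gives two alternatives. Either many detours can be packed under a feasible flow, or there are prices on the arcs under which every flow is cheap and every detour is expensive.

In the first case we round the packing and obtain a cube inside $K$ whose corners cannot be told apart, so $R^*$ is large. In the second case a cheap path is almost determined by its ends. We cluster the vertices around random landmarks and join each vertex to its landmark by a cheapest path. These paths form a forest, and up to a small $\ell_1$ error every flow is a short signed combination of them. Blocks taken along the forest then have small bias.

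\subsection{Related Work}\label{sec:related}

The model and the three questions studied here come from \citet{CL} and \citet{Wang}. The latter covers the polytope through nets of ancestors and evaluates an aggregate by recursion over subtrees. Both steps use the uniqueness of root paths, and our proofs use neither. \citet{Jia} study the recovery of edge flows on general graphs from partial observations, without a minimax analysis.

For any bounded convex constraint, \citet{Ney23} characterizes the minimax rate by local entropy, following \citet{YB}. The estimators behind that result are not efficient. \citet{Zhang} attains the rate within $O(\log p)$ on the symmetric convex hull of $p$ points, in time polynomial in $p$. For the paths of a network, $\log p$ can be of order $m$. \citet{JZ} treat symmetric polytopes with few facets. \citet{Ney25,Ney26} gives efficient near-optimal estimators for type-2 bodies with suitable oracles and for balls of symmetric norms, and gives evidence that no such estimator exists for general bodies. To our knowledge, no efficient near-minimax estimator was known for flows on general acyclic graphs. \citet{Cha14} and \citet{PN} analyze least squares through the localized width.

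Proposition~\ref{prop:lattice} is a variant of the geometric lemma of \citet{MS}; see also \citet{AMS}. That lemma bounds the localized width of a convex hull of few points by its covering number, up to the cube of a logarithm. We prove the version we need directly, using Maurey's sampling \citep{Pis} and the antithetic differences of multilevel Monte Carlo \citep{Giles}. The clustering in Section~\ref{sec:forest} is the random-shift method of \citet{MPX}, which \citet{EMPS} extended to Eulerian directed graphs. We also use heavy paths \citep{ST}, randomized rounding \citep{RT}, and the duality between fractional cycle packings and arc prices \citep{Sey}.

\section{The Flow Polytope and the Capped Width}\label{sec:polytope}

This section collects four elementary facts, proved in Appendix~\ref{app:proofs}. We write $\Pi_K$ for the Euclidean projection onto $K$ and $D$ for the diameter of $K$.

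\begin{lemma}[Normal form]\label{lem:normal}
The vertices of $K$ lie in $\{0,V\}^F$. After reversing some arcs and replacing $Y_e$ by $V-Y_e$ on the observed ones among them, we may assume that $b=0$. This changes neither $R^*$, nor $W$, nor the risk of least squares.
\end{lemma}

Through Section~\ref{sec:estimation} we therefore take $K=\{Vx_F:x\in\cC\}$, where
\[
\cC:=\{x\in[0,1]^E:\ \partial x=0\}.
\]
Paths and cycles are directed and simple, a path may consist of one vertex, and walks may repeat arcs. We identify a walk with the vector that counts its arcs. A walk is the sum of a path with the same ends and some cycles. Every cycle belongs to $\cC$, and every $x\in\cC$ is a nonnegative combination of cycles. For $x\in\R^E$ we write
\[
|x|:=\|x_F\|_1 .
\]
We assume that some cycle contains an observed arc, since otherwise $K$ is a point.

\begin{lemma}[Projection]\label{lem:proj}
For $\mu\in K$ and $g,h\in\R^F$,
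\[
\|\Pi_K(\mu+g+h)-\mu\|_2^2\ \le\ 2\,\omega(\mu,g)+2V\|h\|_1 .
\]
For $h=0$ this holds for every compact convex set $K$.
\end{lemma}

\begin{lemma}[Cubes]\label{lem:cube}
Let a compact convex set $K$ contain $\mu_0+A[-1,1]^N$, where $A$ is a matrix with $\|A\|_{\rm op}\le\sigma$. Then $R^*\ge\|A\|_{\rm HS}^2/11$. If the rows of $A$ also have Euclidean norm at most $V$, then $W\ge\|A\|_{\rm HS}^2/4$.
\end{lemma}

Here $\|A\|_{\rm HS}^2$ is the sum of the squared entries of $A$. Taking one column along a diameter gives
\begin{equation}\label{eq:twopoint}
44\,R^*\ \ge\ \min\{D^2,4\sigma^2\}.
\end{equation}

\begin{lemma}[Large scales]\label{lem:large}
If $V\ge2m^2\sigma$, then $\E\,\omega(\mu,g)\le6R^*$ for all $\mu\in K$ and all centered Gaussian $g$ with covariance at most $\sigma^2I$.
\end{lemma}

\section{The Rate Formula}\label{sec:rate}

\begin{theorem}[Rate formula]\label{thm:rate}
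For every unit network with $m$ arcs and all $V,\sigma>0$,
\[
\frac{c\,W}{\log^{3/2}m}\ \le\ R^*\ \le\ C\,W\log^2m .
\]
\end{theorem}

Section~\ref{sec:lattice} proves the lower bound. Sections~\ref{sec:detours} and~\ref{sec:forest} treat the two sides of a linear program, and Section~\ref{sec:assembly} combines them into the upper bound.

\subsection{The Width of a Lattice Polytope}\label{sec:lattice}

The following bound does not refer to a graph.

\begin{prop}[Width and risk]\label{prop:lattice}
Let $K\subset\R^n$ be a polytope of diameter $D$ with vertices in $V\mathbb Z^n$, and put $\Lambda:=\log(e+D/\sigma)$. Let $g$ be a centered Gaussian vector with covariance at most $\sigma^2I$ and coordinate variances at most $\tau^2$. Then for every $\mu\in K$,
\[
\E\,\omega(\mu,g)\ \le\ C\,R^*(K,\sigma)\Bigl(\Lambda^{3/2}+\frac\tau V\sqrt{\log(2n)}\Bigr).
\]
In particular, if $V\ge\sigma$, least squares over $K$ is minimax up to a factor $C(\Lambda^{3/2}+\sqrt{\log(2n)})$.
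\end{prop}

\begin{proof}
We may assume $D>0$. Put $\varepsilon^2:=44R^*$, so that $\varepsilon\ge\min\{D,2\sigma\}$ by \eqref{eq:twopoint}. Call a set $\rho$-separated if its points are at mutual distances greater than $\rho$.

\emph{Entropy.} Every $\varepsilon$-separated set $S\subseteq K$ satisfies
\begin{equation}\label{eq:entropy}
\log|S|\ \le\ C\Lambda\,\varepsilon^2/\sigma^2 .
\end{equation}
This is trivial if $D\le\varepsilon$, so let $D>\varepsilon\ge2\sigma$. Take $\rho\ge\varepsilon$ and $M$ points of $K$ that are $\rho$-separated and lie within $2\rho$ of some $\theta_0\in K$. Contracting them toward $\theta_0$ gives $M$ points of $K$ that are $\varepsilon$-separated and lie within $2\varepsilon$ of $\theta_0$. An estimator with maximal risk at most $2R^*$ identifies each of these points with probability at least $1-8R^*/\varepsilon^2\ge\frac12$. Fano's inequality gives $\frac12\log M\le\log2+2\varepsilon^2/\sigma^2$, so $\log M\le5\varepsilon^2/\sigma^2$. A maximal $2\rho$-separated set covers $K$ by balls of radius $2\rho$. Hence passing from $2\rho$ to $\rho$ raises the logarithm of the packing number by at most $5\varepsilon^2/\sigma^2$. Summing over $\lceil\log_2(D/\varepsilon)\rceil\le C\Lambda$ scales proves \eqref{eq:entropy}.

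\emph{The net.} Take a maximal $\varepsilon$-separated set of vertices, and extend it to a maximal $\varepsilon$-separated subset $S$ of $K$. There is a map $\nu:K\to S$ with $\|\nu(\theta)-\theta\|_2\le\varepsilon$ that sends vertices to vertices. For a vertex $X$ we have $X-\nu(X)\in V\mathbb Z^n$, and therefore
\begin{equation}\label{eq:l1}
\|X-\nu(X)\|_1\ \le\ \|X-\nu(X)\|_2^2/V\ \le\ \varepsilon^2/V .
\end{equation}

\emph{Telescoping.} Let $J\ge0$ be the least integer with $2^J\varepsilon^2\ge D^2$, so that $J\le C\Lambda$. Fix $\theta\in K$ and write $\theta=\bE X_0$ for a random vertex $X_0$. Define $X_{j+1}:=(X_j+X_j')/2$, where $X_j'$ is an independent copy of $X_j$. Then
\begin{equation}\label{eq:telescope}
\theta=\bE\,\nu(X_J)+\sum_{j<J}\bE\Bigl[\tfrac12\nu(X_j)+\tfrac12\nu(X_j')-\nu(X_{j+1})\Bigr]+\bE\bigl[X_0-\nu(X_0)\bigr].
\end{equation}
Each bracket in the sum has norm at most $2\varepsilon$, because it would vanish if $\nu$ were the identity. So it lies in the set $\Delta$ of vectors $\frac12s+\frac12s'-s''$ of norm at most $2\varepsilon$ with $s,s',s''\in S$. This set contains $0$ and has at most $|S|^3$ elements. Also $\bE\|X_J-\theta\|_2^2\le D^2/2^J\le\varepsilon^2$, so
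\[
\bE\|\nu(X_J)-\mu\|_2^2\ \le\ 3\|\theta-\mu\|_2^2+6\varepsilon^2 .
\]
Pair \eqref{eq:telescope} with $g$, use \eqref{eq:l1} and the last display, and maximize over $\theta$:
\[
\omega(\mu,g)\le\varepsilon^2+\max_{s\in S}\Bigl\{\langle g,s-\mu\rangle-\tfrac16\|s-\mu\|_2^2\Bigr\}+J\max_{\delta\in\Delta}\langle g,\delta\rangle+\frac{\varepsilon^2}V\|g\|_\infty .
\]
For each $s$, the exponential of $1/(3\sigma^2)$ times the expression in braces has mean at most one. So the first maximum has mean at most $3\sigma^2\log|S|$. By the usual bound for Gaussian maxima, the last two terms have means at most $2J\varepsilon\sigma\sqrt{6\log|S|}$ and $\varepsilon^2\tau\sqrt{2\log(2n)}/V$. Inserting \eqref{eq:entropy} proves the bound. The statement on least squares follows from Lemma~\ref{lem:proj} with $g=\sigma Z$ and $h=0$.
\end{proof}

On a unit network $D\le V\sqrt m$, so $\Lambda\le C\log m$ when $V<2m^2\sigma$. Lemma~\ref{lem:large} covers larger $V$. Thus for all $V,\sigma>0$ and all $g$ as in Proposition~\ref{prop:lattice},
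\begin{equation}\label{eq:netwidth}
\E\,\omega(\mu,g)\ \le\ C\,R^*\Bigl(\log^{3/2}m+\frac\tau V\sqrt{\log m}\Bigr).
\end{equation}
Taking $\tau=V$ gives the lower bound of Theorem~\ref{thm:rate}:
\begin{equation}\label{eq:WR}
W\ \le\ C\,R^*\log^{3/2}m .
\end{equation}

\subsection{The Detour Packing}\label{sec:detours}

In this subsection and the next, $V<\sigma$. Set
\[
r:=\lceil\sigma^2/V^2\rceil,\qquad \kappa:=\lceil\log(2m)\rceil,\qquad L:=21\kappa,\qquad \ell:=Lr,
\]
so that $\sigma^2\le V^2r\le2\sigma^2$. A \emph{detour} is a pair $(P,Q)$ of paths with the same first vertex, the same last vertex, and $|P-Q|\ge\ell$. A \emph{price} is a vector $p\in[0,\infty)^E$, and we write $p(x):=\sum_ep_ex_e$. Let $\Psi$ be the minimum of $\max_{x\in\cC}p(x)$ over all prices such that
\begin{align}
p(\gamma)&\ge\min\{1,|\gamma|/\ell\}&&\text{for every cycle }\gamma,\label{eq:cyc}\\
p(P)+p(Q)&\ge1&&\text{for every detour }(P,Q).\label{eq:det}
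\end{align}
The constant price $1$ is feasible, and some cycle has $|\gamma|\ge1$. Hence $1/\ell\le\Psi\le m$.

\begin{prop}[Detours and risk]\label{prop:packing}
If $V<\sigma$, then $\sigma^2\Psi\le C\min\{R^*,W\}$.
\end{prop}

The proof places detours along closed routes and samples the routes. A \emph{tour} is a closed walk whose steps are arcs or detours, where a detour is one step from its first vertex to its last. The \emph{load} of a tour is the vector in $\mathbb Z^E$ obtained by adding its arc steps and $P+Q$ for each detour step $(P,Q)$. Many detours of one tour may use the same arc, which would violate its capacity. The next lemma repairs this.

\begin{lemma}[Splitting]\label{lem:split}
A tour with $t\ge1$ detour steps can be replaced by a family of tours with at least $(t+2)/3$ detour steps in total, such that each new load has entries at most $7$ and the new loads sum to at most the old one.
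\end{lemma}

\begin{proof}
We use induction on $t$, and for fixed $t$ on the number of arc steps.

Suppose that an arc occurs twice as an arc step. Split the tour at these two visits to its tail. This gives two tours with $t_1+t_2=t$ detour steps. Discard a tour that has no detour step, and apply the induction hypothesis to the rest.

Suppose next that an arc $e$ is used by four detour steps, numbered $1$ to $4$ in cyclic order. Replace each of the first and the third by the arc steps of one of its paths that contains $e$. This does not increase the load. Split the tour at the two resulting visits to the tail of $e$. One part contains the second detour and the other contains the fourth. So $t_1,t_2\ge1$ and $t_1+t_2=t-2$. Induction gives at least $(t_1+2)/3+(t_2+2)/3=(t+2)/3$ detour steps.

If neither case occurs, every entry of the load is at most $1+3\cdot2=7$. We keep the tour, and $t\ge(t+2)/3$.
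\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
\emph{Duality.} By linear programming duality there are $x\in\cC$ and nonnegative weights $y_\gamma$ and $y_{PQ}$, on cycles and on detours, with
\begin{gather*}
\sum_\gamma y_\gamma\min\{1,|\gamma|/\ell\}+\sum_{(P,Q)}y_{PQ}=\Psi,\\
x':=x-\sum_\gamma y_\gamma\,\gamma-\sum_{(P,Q)}y_{PQ}(P+Q)\ge0 .
\end{gather*}
Give each arc step $e$ the flow $x'_e$ and each detour step $(P,Q)$ the flow $2y_{PQ}$. This flow is conserved at every vertex, so it is a nonnegative combination of tours. Discard the tours without detour steps, and apply Lemma~\ref{lem:split} to the others, giving each new tour the weight of the tour it came from.

Next, regard each cycle $\gamma$ with $|\gamma|\ge1$ as a further tour, of weight $y_\gamma$ and load $\gamma$, whose only step is the pair $(\gamma,0)$. Define the \emph{gain} of a pair $(P,Q)$ of either kind as $\min\{1,|P-Q|/\ell\}$. We now have finitely many tours $T$, with weights $y_T$, loads $\lambda_T$ and total gains $\beta_T$, such that
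\[
\lambda_T(e)\le7,\qquad \sum_Ty_T\lambda_T(e)\le2x_e\le2\quad(e\in E),\qquad \sum_Ty_T\beta_T\ge\tfrac23\Psi .
\]

\emph{Sampling.} Take $N_T$ copies of $T$, where the $N_T$ are independent Poisson variables with means $\kappa y_T$. Let $\lambda:=\sum_TN_T\lambda_T$. Since $\exp(u)-1\le\frac74u$ on $[0,1]$,
\[
\E\exp\bigl(\lambda(e)/7\bigr)\le\exp\Bigl(\frac\kappa4\sum_Ty_T\lambda_T(e)\Bigr)\le\exp(\kappa/2).
\]
Hence $\PP(\lambda(e)>14\kappa)\le\exp(-\kappa)\le1/(2m)$. With probability at least $\frac12$, all entries of $\lambda$ are at most $14\kappa$. In that case they remain at most $L$ after one more tour is added.

Let $\mathcal G$ be the event that all entries of $\lambda$ are at most $L$. A Poisson variable $N$ satisfies $\E[N\phi(N)]=\E N\cdot\E\phi(N+1)$, so $\E[N_T\mathbf 1_{\mathcal G}]\ge\kappa y_T/2$. Therefore some outcome in $\mathcal G$ has total gain at least $\kappa\Psi/3$. Fix such an outcome, and list its pairs with multiplicity as $(P_i,Q_i)$, $i\le N$, with gains $\beta_i$.

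\emph{The cube.} For $t\in[-1,1]^N$, add up the arc steps of the sampled tours and the vectors $\frac{1+t_i}2P_i+\frac{1-t_i}2Q_i$, and divide by $L$. The result is conserved at every vertex and lies in $[0,1]^E$, so it belongs to $\cC$. Hence $K$ contains a cube $\mu_0+A[-1,1]^N$ with columns
\[
a_i:=\frac V{2L}\sqrt{\min\Bigl\{1,\frac\ell{|P_i-Q_i|}\Bigr\}}\ (P_i-Q_i)_F .
\]
The entries of $P_i-Q_i$ lie in $\{0,\pm1\}$, so
\[
\|a_i\|_2^2=\frac{V^2\ell}{4L^2}\,\beta_i=\frac{V^2r}{4L}\,\beta_i .
\]
Each row of $A$ has at most $L$ nonzero entries, each at most $V/(2L)$ in absolute value. So the rows have norm at most $V$. By the Cauchy--Schwarz inequality in each row,
\[
\|At\|_2^2\le L\sum_it_i^2\|a_i\|_2^2\le\tfrac14V^2r\,\|t\|_2^2\le\sigma^2\|t\|_2^2 .
\]
Finally $\|A\|_{\rm HS}^2\ge\frac{V^2r}{4L}\cdot\frac{\kappa\Psi}3\ge\sigma^2\Psi/252$. Lemma~\ref{lem:cube} completes the proof.
\end{proof}

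\subsection{The Forest Smoother}\label{sec:forest}

Given a price $p$, let $d(u,z)\in[0,\infty]$ be the least price of a path from $u$ to $z$. For each $z$ fix a tree of cheapest paths into $z$, and let $Q_{uz}$ be its path from $u$. Call $p$ \emph{regular} if it satisfies \eqref{eq:cyc} and
\begin{equation}\label{eq:reg}
|P-Q_{uz}|\le2\ell\qquad\text{for all $u,z$ and every path $P$ from $u$ to $z$ with $p(P)<\tfrac12$.}
\end{equation}
A price satisfying \eqref{eq:cyc} and \eqref{eq:det} is regular, because $p(P)+p(Q_{uz})<1$ in \eqref{eq:reg}. We work with the weaker property since it can be enforced in polynomial time.

\begin{prop}[Smoothing]\label{prop:smooth}
For every regular price $p$ there is a random orthogonal projection $B$ on $\R^F$, with diagonal entries at most $1/r$, such that
\[
\bE\,\|(I-B)x_F\|_1\ \le\ C\,r\,p(x)\log^2m\qquad\text{for every }x\in\cC .
\]
\end{prop}

\begin{proof}
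\emph{Clusters.} Put $\eta:=4\log(8m^2)$, and let $(\xi_z)_{z\in\sfV}$ be independent standard exponential variables. The \emph{landmark} $z(u)$ of a vertex $u$ is the vertex $z$ that minimizes $\xi_z\exp(\eta\,d(u,z))$. It is almost surely unique, and
\[
\PP\bigl(z(u)=z\bigr)=\frac{\exp(-\eta\,d(u,z))}{s_u},\qquad s_u:=\sum_z\exp(-\eta\,d(u,z))\ge1 .
\]
Call an arc \emph{cut} if its ends have different landmarks, and let $\cut(x)$ be the total of $x$ on the cut arcs.

Fix an arc $e=(u,v)$. Put $\alpha_z:=\exp(-\eta\,d(u,z))$ and $\alpha'_z:=\exp(-\eta p_e-\eta\,d(v,z))$, so that $\alpha_z'\le\alpha_z$. The landmarks of $u$ and $v$ minimize $\xi_z/\alpha_z$ and $\xi_z/\alpha'_z$ respectively. Both equal $z$ on the event that $\xi_z/\alpha'_z<\xi_y/\alpha_y$ for all $y\ne z$, and this event has probability at least $\alpha'_z/s_u$. Summing over $z$,
\[
\PP(e\text{ is cut})\ \le\ 1-\exp(-\eta p_e)\,\frac{s_v}{s_u}\ \le\ \eta p_e+\log s_u-\log s_v .
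\]
Multiply by $x_e$ and sum over the arcs. The logarithms cancel because $\partial x=0$, so $\cut(x)$ has mean at most $\eta\,p(x)$.

There are at most $2m$ vertices. So with probability at least $1-4m^2\exp(-\eta/4)=\frac12$, we have $d(u,z(u))<\frac14$ for all $u$. We condition on this event, and $\bE$ denotes the conditional expectation. Then
\begin{equation}\label{eq:cuts}
\bE\cut(x)\le2\eta\,p(x)\qquad(x\in\cC).
\end{equation}

\emph{Blocks.} Write $Q_u:=Q_{u,z(u)}$. If $v$ lies on $Q_u$, then $d(u,z(u))=d(u,v)+d(v,z(u))$. A vertex that beats $z(u)$ at $v$ would therefore beat it at $u$ as well. So $z(v)=z(u)$, and $Q_v$ is a final segment of $Q_u$. The paths $Q_u$ thus form a forest, directed toward the landmarks.

At each vertex of the forest that has children, mark a child with the largest subtree. Divide the arcs of the forest into paths, called \emph{pieces}, by continuing an arc into $v$ with the arc out of $v$ exactly when it comes from the marked child. The subtree size at least doubles whenever $Q_u$ changes pieces. Hence $Q_u$ meets at most $1+\log_2(2m)$ pieces, each in a final segment.

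Starting from the last arc of each piece, group its observed arcs into consecutive \emph{blocks} of $r$ arcs, with fewer than $r$ left over. Let $B$ replace each coordinate in a block by the average over that block, and all other coordinates by zero. This is an orthogonal projection with diagonal entries at most $1/r$.

Put $\operatorname{err}(y):=\|(I-B)y_F\|_1$. This is a seminorm, and $\operatorname{err}(y)\le2|y|$. The observed part of a final segment of a piece consists of whole blocks and fewer than $r$ further arcs. Therefore
\begin{equation}\label{eq:rootpath}
\operatorname{err}(Q_u)\le2r\bigl(1+\log_2(2m)\bigr)\qquad(u\in\sfV).
\end{equation}

\emph{The error on a cycle.} We claim that every cycle $\gamma$ satisfies
\begin{equation}\label{eq:cycleerr}
\operatorname{err}(\gamma)\ \le\ C\,r\log m\,\bigl(\cut(\gamma)+p(\gamma)\bigr).
\end{equation}
Recall that $\ell\le Cr\log m$. If $p(\gamma)<1$, then \eqref{eq:cyc} gives $\operatorname{err}(\gamma)\le2|\gamma|\le2\ell\,p(\gamma)$, which suffices.

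Now let $p(\gamma)\ge1$. Delete one arc of $\gamma$ and go once around the cycle from there. Delete each arc that is cut, and each arc that would bring the price accumulated since the last deletion to $\frac14$ or more. The number $k$ of deleted arcs satisfies
\[
k\le1+\cut(\gamma)+4p(\gamma)\le\cut(\gamma)+5p(\gamma).
\]
What remains is at most $k$ paths, each of price less than $\frac14$ and without cut arcs.

Let $P$ be one of them, from $u$ to $v$. Then $z(u)=z(v)$, so $P+Q_v$ is a walk from $u$ to $z(u)$ of price less than $\frac12$. Write this walk as a path plus cycles. By \eqref{eq:reg} the path differs from $Q_u$ on at most $2\ell$ observed arcs. By \eqref{eq:cyc} the cycles have at most $\ell/2$ observed arcs in total, counted with multiplicity. Hence $|P+Q_v-Q_u|\le3\ell$, and \eqref{eq:rootpath} gives
\[
\operatorname{err}(P)\le6\ell+\operatorname{err}(Q_u)+\operatorname{err}(Q_v)\le C\,r\log m .
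\]
Each deleted arc has error at most $2$. This proves \eqref{eq:cycleerr}.

Finally, write $x\in\cC$ as a nonnegative combination of cycles. The right side of \eqref{eq:cycleerr} is linear in $\gamma$, so \eqref{eq:cycleerr} holds with $x$ in place of $\gamma$. Take expectations and use \eqref{eq:cuts}.
\end{proof}

\subsection{From Smoothing to the Rate}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The lower bound is \eqref{eq:WR}. If $V\ge\sigma$, the noise $g=\sigma Z$ is allowed in \eqref{eq:width}, so Lemma~\ref{lem:proj} gives
\begin{equation}\label{eq:high}
\sup_{\mu\in K}\E_\mu\|\Pi_K(Y)-\mu\|_2^2\le2W .
\end{equation}
Let $V<\sigma$. Take any regular price $p$ with $\max_{x\in\cC}p(x)\le2\Psi$, for instance an optimal one. Draw $B$ as in Proposition~\ref{prop:smooth}, independently of $Y$. For $\mu=Vx_F$ with $x\in\cC$,
\[
BY=\mu+\sigma BZ-V(I-B)x_F .
\]
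Given $B$, the vector $\sigma BZ$ has covariance $\sigma^2B\preceq\sigma^2I$ and coordinate variances at most $\sigma^2/r\le V^2$. It is therefore allowed in \eqref{eq:width}. Lemma~\ref{lem:proj}, Proposition~\ref{prop:smooth} and the bound $V^2r\le2\sigma^2$ give
\begin{equation}\label{eq:low}
\sup_{\mu\in K}\bE\,\E_\mu\|\Pi_K(BY)-\mu\|_2^2\ \le\ 2W+C\sigma^2\Psi\log^2m .
\end{equation}
By Proposition~\ref{prop:packing}, the right side is at most $CW\log^2m$. Averaging the estimator over $B$ removes the randomization and does not increase the risk, so this also bounds $R^*$.
\end{proof}

\section{Efficient Estimation}\label{sec:estimation}

We count operations in the real-RAM model. Arithmetic, comparisons, integer parts, $\exp$, $\log$ and uniform random draws have unit cost.

\begin{theorem}[Efficient estimation]\label{thm:efficient}
There is a randomized algorithm that takes a unit network with $m$ arcs, the numbers $V,\sigma>0$ and the data $Y$, runs in expected time polynomial in $m$, and returns $\widehat\mu\in K$ with
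\[
\sup_{\mu\in K}\E_\mu\|\widehat\mu-\mu\|_2^2\ \le\ C\,R^*\log^2m .
\]
The expectation includes the randomness of the algorithm.
\end{theorem}

If $V\ge\sigma$, the algorithm returns $\Pi_K(Y)$. Otherwise it computes a regular price, draws $B$, and returns $\Pi_K(BY)$. The difficulty is the price. The program defining $\Psi$ has exponentially many constraints, and testing \eqref{eq:det} calls for long simple paths. The next lemma avoids that test.

\begin{lemma}[Separation]\label{lem:sep}
Given a price $p$, one can in polynomial time either certify that $p$ is regular or find a constraint \eqref{eq:cyc} or \eqref{eq:det} that it violates.
\end{lemma}

\begin{proof}
Give the arcs scores in $\{-1,0,1\}$. Dynamic programming over the number of arcs finds the cheapest walk with at most $m$ arcs, for each pair of ends and each total score in $[-m,m]$.

First give score $1$ to the observed arcs and $0$ to the others. Search for a closed walk $U$ with at most $m$ arcs and $p(U)<\min\{1,|U|/\ell\}$. If there is none, then \eqref{eq:cyc} holds. If there is one, write it as a sum of cycles. One of them has $p(\gamma)<|\gamma|/\ell$, and all of them have $p(\gamma)<1$. That cycle violates \eqref{eq:cyc}.

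Now assume \eqref{eq:cyc}. Fix $u,z$ with $d(u,z)<\frac12$, and put $Q:=Q_{uz}$. Give score $-1$ to the observed arcs on $Q$, score $1$ to the other observed arcs, and score $0$ to the rest. Every path $P$ satisfies $|P-Q|=|Q|+\operatorname{score}(P)$. Search for a walk $U$ from $u$ to $z$, with at most $m$ arcs, such that
\[
p(U)<\tfrac12,\qquad |Q|+\operatorname{score}(U)>2\ell .
\]
If there is none, then \eqref{eq:reg} holds for this pair $u,z$. If there is one, write it as a path $P$ plus cycles. By \eqref{eq:cyc} the cycles have total score at most $\ell/2$, so $|P-Q|\ge\ell$. Also $p(P)+p(Q)\le2p(U)<1$. Thus $(P,Q)$ is a detour that violates \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
\emph{Risk.} For $V\ge\sigma$, combine \eqref{eq:high} and \eqref{eq:WR}. For $V<\sigma$, combine \eqref{eq:low}, \eqref{eq:WR} and Proposition~\ref{prop:packing}.

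\emph{The price.} Let $V<\sigma$. If $r>m$, there are no blocks and $B=0$ for every price, so we may assume $r\le m$. For a rational $\psi$, consider the polytope of all $p\in[0,1]^E$ that satisfy \eqref{eq:cyc}, \eqref{eq:det} and $p(x)\le\psi$ for every vertex $x$ of $\cC$. Truncating a price at $1$ preserves \eqref{eq:cyc} and \eqref{eq:det}, so this polytope is nonempty when $\psi\ge\Psi$.

Given a separation oracle for a rational polytope, the ellipsoid method finds a point of it or reports that it is empty. Its running time is polynomial in the dimension and in the encoding length of a single inequality \citep[Chapter~6]{GLS}. We run it as follows. At a query $p\in[0,1]^E$, test $\max_{x\in\cC}p(x)\le\psi$ by a minimum-cost circulation, and then apply Lemma~\ref{lem:sep}. Return a violated inequality if either step finds one. Otherwise stop and output $p$.

Until it stops, this procedure answers as a separation oracle would. So for $\psi\ge\Psi$ it outputs a regular price with $\max_{x\in\cC}p(x)\le\psi$. Try $\psi=2^j/\ell$ for $j=0,1,\dots$ in turn. Since $1/\ell\le\Psi\le m$, the first success comes after $O(\log m)$ trials and has $\psi\le2\Psi$.

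\emph{The other steps.} The normal form requires one feasible integer flow. Drawing $B$ requires all-pairs shortest paths and, in expectation, at most two draws of $(\xi_z)$. The projection onto $K$ is a minimum-cost flow problem with separable convex quadratic costs, which can be solved in strongly polynomial time \citep{Vegh}.
\end{proof}

\section{The Suboptimality of Least Squares}\label{sec:lse}

Write $R_{\rm LSE}:=\sup_{\mu\in K}\E_\mu\|\Pi_K(Y)-\mu\|_2^2$.

\begin{theorem}[Least squares]\label{thm:lse}
For every unit network with $m$ arcs and all $V,\sigma>0$,
\[
R_{\rm LSE}\ \le\ C\,(m\log m)^{1/3}R^*,
\]
and $R_{\rm LSE}\le CR^*\log^{3/2}m$ when $V\ge\sigma$. Conversely, for every sufficiently large $m$ there are an acyclic series-parallel network with $m$ arcs, all observed, and values $V,\sigma$ such that $R^*>0$ and
\[
R_{\rm LSE}\ \ge\ c\,(m\log m)^{1/3}R^* .
\]
\end{theorem}

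The extremal network offers two routes from $s$ to $t$. One is a long path. The other is short but contains many choices, each too small to detect. Least squares collects the noise from all of these choices and moves the flow to the wrong route.

\begin{proof}[Proof of the lower bound]
For a constant $C_0$ fixed below, set
\[
h:=\bigl\lceil C_0(m^2/\log m)^{1/3}\bigr\rceil,\qquad w:=\lfloor m/(2h)\rfloor,\qquad N:=m-hw\ge m/2 .
\]
Join $s$ to $t$ by a path of $N$ arcs, and also by a chain of $h$ bundles in series, each made of $w$ parallel arcs. Send one unit from $s$ to $t$, and take $\sigma=1$ and $V=h^{-1/2}$.

Every flow is constant along the path and has squared norm at most $V^2$ on each bundle. The estimator that averages $Y$ over the path and is zero on the chain therefore has risk at most $1+V^2h=2$. Hence $R^*\le2$.

Let the true flow $\mu$ use only the path. Let $M_j$ be the largest noise variable in bundle $j$, and put
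\[
\Gamma:=V\Bigl(\sum_{j\le h}M_j-\sum_{e\text{ on the path}}Z_e\Bigr).
\]
For large $m$ we have $w\ge m^{1/4}$. Thus $\E M_j\ge c_0\sqrt{\log m}$ for a universal constant $c_0>0$. Choose $C_0$ with $c_0C_0^{3/2}\ge2$. Then
\[
\E\Gamma\ge c_0\sqrt{h\log m}\ge2m/h=2V^2m .
\]
The Gaussian Poincar\'e inequality gives $\operatorname{Var}M_j\le1$, so $\operatorname{Var}\Gamma\le V^2m$. By Chebyshev's inequality, $\Gamma>V^2m$ with probability at least $1-h/m\ge\frac12$.

Least squares maximizes $\langle Z,\theta-\mu\rangle-\frac12\|\theta-\mu\|_2^2$ over $\theta\in K$. A flow that sends a fraction $a$ through the chain has objective at most $a\Gamma$. The flow that sends everything through the best arc of each bundle has objective
\[
\Gamma-\tfrac12V^2(N+h)\ \ge\ \Gamma-\tfrac12V^2m .
\]
When $\Gamma>V^2m$, this exceeds $\Gamma/2$. The maximizer then has $a>\frac12$, and its loss on the path is at least $V^2N/4\ge m/(8h)$. Hence $R_{\rm LSE}\ge m/(16h)\ge c\,(m\log m)^{1/3}$.
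\end{proof}

\begin{proof}[Proof of the upper bounds]
We may assume that $K$ is not a point. Lemma~\ref{lem:proj} and \eqref{eq:netwidth} with $\tau=\sigma$ give
\[
\frac{R_{\rm LSE}}{R^*}\ \le\ C\Bigl(\log^{3/2}m+\frac\sigma V\sqrt{\log m}\Bigr).
\]
This proves the claim for $V\ge\sigma$. It also gives the bound $C(m\log m)^{1/3}$ whenever $V/\sigma\ge m^{-1/3}(\log m)^{1/6}$. For smaller $V$, use $R_{\rm LSE}\le D^2\le V^2m$ and \eqref{eq:twopoint}:
\[
\frac{R_{\rm LSE}}{R^*}\ \le\ 44\max\Bigl\{1,\frac{V^2m}{4\sigma^2}\Bigr\}\ \le\ C\,(m\log m)^{1/3}.\qedhere
\]
\end{proof}

\appendix
\section{Proofs for Section~\ref{sec:polytope}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
The incidence matrix of a directed graph is totally unimodular. So the polytope $\{x\in[0,1]^E:\partial x=b\}$ has vertices in $\{0,1\}^E$ \citep[Chapter~19]{Sch}, and every vertex of $K$ is the image of one of them. Fix such a vertex $x^0$. Reverse each arc with $x^0_e=1$ and replace $x_e$ by $1-x_e$ on it. The new vector has the same divergence in the new graph as $x-x^0$ has in the old one. The map is therefore a bijection onto the polytope $\cC$ of the new graph. On $\R^F$ it consists of a translation and sign changes of coordinates. These preserve the loss, the law of the noise, and the class of covariances in \eqref{eq:width}.
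\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proj}]
Let $\delta:=\Pi_K(\mu+g+h)-\mu$. The variational inequality for the projection gives $\|\delta\|_2^2\le\langle g+h,\delta\rangle$. Hence $\frac12\|\delta\|_2^2\le\omega(\mu,g)+\langle h,\delta\rangle$. For a flow polytope, $\|\delta\|_\infty\le V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
The first bound is the van Trees argument \citep{GL}. Let $t$ have density $\prod_i\cos^2(\pi t_i/2)$ on $[-1,1]^N$, and let $Y=\mu_0+At+\sigma Z$. Let $S$ be the gradient in $t$ of the logarithm of the joint density of $(t,Y)$. Then
\[
\E\,SS^\top=\pi^2I+A^\top A/\sigma^2\preceq11\,I .
\]
We may assume that the estimator takes values in $K$. The prior vanishes on the boundary of the cube, so integration by parts in $t$ gives
\[
\E\langle\widehat\mu(Y)-\mu_0-At,\ AS\rangle=\|A\|_{\rm HS}^2 .
\]
Since $\E\|AS\|_2^2\le11\|A\|_{\rm HS}^2$, the Cauchy--Schwarz inequality shows that the Bayes risk is at least $\|A\|_{\rm HS}^2/11$.

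For the second bound, let $\zeta$ be standard Gaussian in $\R^N$. The noise $g=A\zeta$ is allowed in \eqref{eq:width}. Choosing $\theta=\mu_0+A\operatorname{sign}(\zeta)$ gives
\[
\E\,\omega(\mu_0,g)\ge\bigl(\sqrt{2/\pi}-\tfrac12\bigr)\|A\|_{\rm HS}^2\ge\tfrac14\|A\|_{\rm HS}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $H$ be the linear span of $K$ and $k$ its dimension. Then $\omega(\mu,g)\le\frac12\|\Pi_Hg\|_2^2$, which has mean at most $\sigma^2k/2$. It suffices to show that $R^*\ge\sigma^2k/11$.

Let $E^\circ$ be the set of arcs that lie on a cycle. Choose a cycle through each of them, add these cycles, and divide by $2m$. This gives $x^0\in\cC$ with $1/(2m)\le x^0_e\le\frac12$ on $E^\circ$.

Every $u\in H$ equals $y_F$ for some real vector $y$ supported on $E^\circ$ with $\partial y=0$. Reverse the arcs on which $y$ is negative, decompose the resulting nonnegative vector into cycles, and drop the cycles that avoid $F$. The remaining cycles have total weight at most $\|u\|_1$. So we may assume $\|y\|_\infty\le\|u\|_1$.

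If $\|u\|_2\le\sigma\sqrt m$, then $\|u\|_1\le\sigma m\le V/(2m)$. In that case $x^0+y/V\in\cC$, and $Vx^0_F+u\in K$. Hence $K$ contains the cube $Vx^0_F+A[-1,1]^k$, where the columns of $A/\sigma$ form an orthonormal basis of $H$. Lemma~\ref{lem:cube} completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Artstein et~al.(2004)]{AMS} S.~Artstein, V.~Milman and S.~J. Szarek. Duality of metric entropy. \emph{Ann. of Math.} 159 (2004), 1313--1328.
\bibitem[Chatterjee(2014)]{Cha14} Sourav Chatterjee. A new perspective on least squares under convex constraint. \emph{Ann. Statist.} 42 (2014), 2340--2381.
\bibitem[Chatterjee and Lafferty(2018)]{CL} Sabyasachi Chatterjee and J.~Lafferty. Denoising flows on trees. \emph{IEEE Trans. Inform. Theory} 64 (2018), 1767--1783.
\bibitem[Ene et~al.(2016)]{EMPS} A.~Ene, G.~Miller, J.~Pachocki and A.~Sidford. Routing under balance. \emph{STOC} 2016. arXiv:1603.09009.
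\bibitem[Giles(2015)]{Giles} M.~B. Giles. Multilevel Monte Carlo methods. \emph{Acta Numer.} 24 (2015), 259--328.
\bibitem[Gill and Levit(1995)]{GL} R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1 (1995), 59--79.
\bibitem[Gr\"otschel et~al.(1988)]{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[Javanmard and Zhang(2012)]{JZ} A.~Javanmard and L.~Zhang. The minimax risk of truncated series estimators for symmetric convex polytopes. \emph{ISIT} 2012.
\bibitem[Jia et~al.(2019)]{Jia} J.~Jia, M.~T. Schaub, S.~Segarra and A.~R. Benson. Graph-based semi-supervised \& active learning for edge flows. \emph{KDD} 2019.
\bibitem[Miller et~al.(2013)]{MPX} G.~L. Miller, R.~Peng and S.~C. Xu. Parallel graph decompositions using random shifts. \emph{SPAA} 2013. arXiv:1307.3692.
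\bibitem[Milman and Szarek(2000)]{MS} V.~D. Milman and S.~J. Szarek. A geometric lemma and duality of entropy numbers. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1745. Springer, 2000.
\bibitem[Neykov(2023)]{Ney23} M.~Neykov. On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans. Inform. Theory} 69 (2023). arXiv:2201.07329.
\bibitem[Neykov(2025)]{Ney25} M.~Neykov. Polynomial-time near-optimal estimation over certain type-2 convex bodies. arXiv:2512.22714.
\bibitem[Neykov(2026)]{Ney26} M.~Neykov. Fast near-optimal estimation over symmetric norm balls. arXiv:2606.01554.
\bibitem[Pisier(1981)]{Pis} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, \'Ecole Polytechnique.
\bibitem[Prasadan and Neykov(2024)]{PN} A.~Prasadan and M.~Neykov. Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint. arXiv:2406.05911.
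\bibitem[Raghavan and Thompson(1987)]{RT} P.~Raghavan and C.~D. Thompson. Randomized rounding: a technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica} 7 (1987), 365--374.
\bibitem[Schrijver(1986)]{Sch} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem[Seymour(1995)]{Sey} P.~D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica} 15 (1995), 281--288.
\bibitem[Sleator and Tarjan(1983)]{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. System Sci.} 26 (1983), 362--391.
\bibitem[V\'egh(2016)]{Vegh} L.~A. V\'egh. A strongly polynomial algorithm for a class of minimum-cost flow problems with separable convex objectives. \emph{SIAM J. Comput.} 45 (2016), 1729--1761.
\bibitem[Wang(2026)]{Wang} S.~Wang. The minimax rate of denoising flows on trees. arXiv:2609.14091.
\bibitem[Yang and Barron(1999)]{YB} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27 (1999), 1564--1599.
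\bibitem[Zhang(2013)]{Zhang} L.~Zhang. Nearly optimal minimax estimator for high-dimensional sparse linear regression. \emph{Ann. Statist.} 41 (2013), 2149--2175.
\end{thebibliography}

\end{document}
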